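\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\SEP}{{\diamond}}
\newcommand{\ent}[2]{\langle #1,\,#2\rangle}
\newcommand{\zD}{z_{\mathrm{D}}}
\newcommand{\zMW}{z_{\mathrm{MW}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The LZD and LZMW Grammars: Nearly Tight Compression Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
LZD and LZMW are variants of LZ78 that build each dictionary entry from two earlier ones. Badkobeh et al.\ proved that, on strings of length $n$, both approximate the smallest grammar with a worst-case ratio between $\Omega(n^{1/3})$ and $O((n/\log n)^{2/3})$, and they left this gap open. We determine both ratios up to factors smaller than $\log n$, and the two exponents turn out to differ. For LZD the ratio is $\Omega((n/\log^2 n)^{2/3})$, so the exponent is $2/3$. For LZMW it is $\Omega(\sqrt n/\log n)$ and $O(\sqrt{n/\log n}\,\log\log n)$, so the exponent is $1/2$. We also show that the known bound $O(g^{1/3}n^{2/3})$ on the number of LZD phrases, where $g$ is the size of the smallest grammar, is tight up to a constant factor for $g$ between $\log^2 n$ and $n^{1/4}$. All lower bounds hold for binary strings.
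\end{abstract}

\section{Introduction}

The LZ78 algorithm~\cite{ZL78} cuts its input into phrases, each of which extends an earlier phrase by one letter. The phrases therefore grow slowly, however repetitive the input is. LZMW, due to Miller and Wegman~\cite{MW}, and LZD, due to Goto et al.~\cite{Goto}, avoid this limitation by concatenating two dictionary entries at a time. All three algorithms output, in effect, a context-free grammar whose only word is the input.

Following Charikar et al.~\cite{Charikar}, one measures such an algorithm by its \emph{approximation ratio}: the largest quotient, over inputs of length $n$, of the size of its grammar and the size $g$ of the smallest grammar. The ratio of LZ78 is $\Theta((n/\log n)^{2/3})$~\cite{Bannai,Charikar}. For LZD and LZMW, Badkobeh et al.~\cite{Badkobeh} proved that the number of phrases is $O(g^{1/3}n^{2/3})$, which bounds the ratio by $O((n/\log n)^{2/3})$. They also gave strings with $g=O(n^{1/3})$ on which the ratio is $\Omega(n^{1/3})$, and posed the problem of closing the gap. More recently, G\"otz and K\"oppl~\cite{GK} obtained the lower bound $\Omega(n^{1/3})$ on binary strings for LZD and two of its extensions, and proved the upper bound for these three schemes with the substring complexity in place of $g$. We know of no earlier improvement to either exponent.

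This paper determines the exponent for both schemes. Our results are the following.
\begin{enumerate}
\item The approximation ratio of LZD is $\Omega((n/\log^2 n)^{2/3})$, which is within a factor $O(\log^{2/3}n)$ of the upper bound. Moreover, the bound $O(g^{1/3}n^{2/3})$ on the number of phrases is attained, up to a constant factor, for every order of magnitude of $g$ from $\log^2 n$ to $n^{1/4}$.
\item The approximation ratio of LZMW is $\Omega(\sqrt n/\log n)$.
\item Every LZMW parsing has $O(\sqrt{gn}\,\log\log(4n/g))$ phrases, so the ratio of LZMW is $O(\sqrt{n/\log n}\,\log\log n)$. In the worst case, LZMW is thus polynomially better than both LZD and LZ78.
\end{enumerate}

Several ingredients come from earlier work. Phrases of the form $a^iba^j$ that drift along a periodic string go back to the lower bounds of Charikar et al.~\cite{Charikar}. Using as many families of such phrases as the size of the grammar allows is the device by which Bannai et al.~\cite{Bannai} sharpened those bounds. The last step of our LZMW example adapts the example in~\cite{Badkobeh}, and the reduction to a binary alphabet is taken from that paper. Bounding the number of phrases by counting distinct substrings, scale by scale, is familiar from the analysis of LZ77~\cite{RRRS}. The new ingredients are a way to load $N$ chosen strings into the dictionary using a grammar of size only $O(\log^2N)$, a way to make long LZD phrases grow by just two letters at a time, and an argument that such slow growth is rare in LZMW.

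After the definitions, Section~\ref{sec-lzd} treats LZD and Section~\ref{sec-lzmw} treats LZMW. Section~\ref{sec-binary} passes to the binary alphabet and derives the lower bounds on the ratios. Section~\ref{sec-end} describes what remains open.

\subsection{Preliminaries}

We write $[i..j]$ for the set of integers from $i$ to $j$. Logarithms are binary. Both schemes read a string $s$ over an alphabet $\Sigma$ from left to right and maintain a \emph{dictionary}, initially equal to $\Sigma$. A \emph{match} is a dictionary entry that is a prefix of the unread text.

\begin{definition}
In the \emph{LZD parsing} $s=p_1\cdots p_z$, the dictionary used for $p_i$ is $\Sigma\cup\{p_1,\ldots,p_{i-1}\}$. The phrase $p_i$ is obtained by reading the longest match twice in succession. We call the two matches its \emph{first} and \emph{second part}. The second part is empty if the first one exhausts the text.
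\end{definition}

\begin{definition}
In the \emph{LZMW parsing} $s=p_1\cdots p_z$, the dictionary used for $p_i$ is $\Sigma\cup\{p_jp_{j+1}: 1\le j\le i-2\}$, and $p_i$ is the longest match.
\end{definition}

\begin{example}
For $s=abaacaabaaaabaaaacaa$, the LZD phrases are $ab$, $aa$, $caa$, $baa$, $aabaa$, $aacaa$. The LZMW phrases are $a$, $b$, $a$, $a$, $c$, $aa$, $ba$, $aa$, $ab$, $aa$, $aa$, $caa$.
\end{example}

Let $\zD$ and $\zMW$ be the numbers of phrases in the two parsings. In~\cite{Badkobeh} the input ends with a unique letter; appending one changes these numbers by at most one, so we omit it.

The \emph{size} of a grammar is the total length of its right-hand sides, and $g$ is the least size of a grammar generating only $s$. A parsing with $z$ phrases gives a grammar of size $\Theta(z)$, so the approximation ratio on $s$ is $\Theta(z/g)$. We use three standard facts from~\cite{Charikar}: $g\le n$; $g=\Omega(\log n)$; and a grammar for $w$ extends to a grammar for $w^m$ at an additional cost $O(\log m)$. We also need the following two results.

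\begin{lemma}[\cite{Charikar}]\label{lem-mk}
For each integer $m\ge1$, a string has at most $gm$ distinct substrings of length $m$.
\end{lemma}

\begin{lemma}[{\cite[Section~2]{Badkobeh}}]\label{lem-old}
Every string of length $n$ satisfies $\zD=O(g^{1/3}n^{2/3})$.
\end{lemma}

\section{Approximating the Smallest Grammar with LZD}\label{sec-lzd}

The next theorem provides strings on which LZD is as wasteful as Lemma~\ref{lem-old} permits, as soon as $k\ge\log^2N$.

\begin{theorem}\label{thm-lzd}
Let $N\ge8$ be a power of two and let $k\in[2..N/2]$ be even. There is a string over five letters with
\[
n=\Theta(kN^3),\qquad g=O(k+\log^2N),\qquad \zD\ge kN^2/4 .
\]
\end{theorem}

The alphabet is $\{a,b,c,d,e\}$, and we put $u=ab$. In the main part of the string, every long dictionary entry that starts with $b$ will start with $bu^ic$ for an \emph{even} $i$. The text will repeatedly present such an entry, then $ba$, and then another such entry. After its first part, the parser therefore sees $bu^ic$ with $i$ \emph{odd}, and can match only $ba$. In this way $\Theta(kN)$ entries are extended $\Theta(N)$ times each. The difficulty is to make the text compressible. This requires initial entries whose lengths follow a particular V-shaped profile, so we construct those first.

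\paragraph{Preparing the dictionary.}
We describe strings by listing their intended phrases, and then check that LZD finds these phrases. For $\sigma\in\{c,d\}$, write $\ent{i}{j}_\sigma=u^i\sigma u^j$ and call $u^i\sigma$ the \emph{head} of this string. No head is a prefix of another head. Define
\[
v(x)=x\ \text{ for } x\ge0,\qquad v(x)=-1-x\ \text{ for } x<0 .
\]
The symbol $\SEP$ is a delimiter: its $t$th occurrence stands for $e^{2^t}$, and $e$ occurs nowhere else. If a phrase starts at each delimiter, then by induction the $t$th delimiter is parsed as the single phrase $e^{2^{t-1}}\cdot e^{2^{t-1}}$, whatever follows it.

Let $N$ be a power of two and put $h=3(N-1)$. A dictionary is \emph{$N$-ready} if the following hold.
\begin{itemize}
\item[(R1)] Each entry is a letter, a power of $e$, a power of $u$, or a string $\ent ij_\sigma$ with $i<4N$.
\item[(R2)] It contains $u^N$ and $u^{2N}$, and no higher power of $u$ than $u^{2N}$.
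\item[(R3)] For $\sigma\in\{c,d\}$ and $x\in[-N..N{-}1]$, the longest entry with head $u^{3N+x}\sigma$ is $\ent{3N+x}{h+v(x)}_\sigma$.
\end{itemize}

\begin{lemma}\label{lem-ready}
For every power of two $N$ there is a string $s_N$ of length $O(N^3)$, with $1+3\log N$ delimiters and a grammar of size $O(1+\log^2N)$, that has the following property. In the LZD parsing of any string with prefix $s_N$, a phrase ends at the end of $s_N$, and the dictionary at that point is $N$-ready.
\end{lemma}

\begin{proof}
Let $s_1$ consist of the phrases
\[
a\cdot b,\quad u\cdot u,\quad u\cdot c,\quad u^2\cdot c,\quad u^2\cdot uc,\quad u\cdot d,\quad u^2\cdot d,\quad u^2\cdot ud,\quad \SEP ,
\]
where the dot separates the two parts. Each part is the longest match, and the resulting dictionary is $1$-ready.

To obtain $s_{2N}$, append to $s_N$ the rows of the following table, from top to bottom. Here $\bar x=N-1-x$. A row that mentions $x$ stands for $2N$ phrases: one for each $x\in[0..N{-}1]$ with $\sigma=c$, and then the same with $\sigma=d$. \emph{Zigzag order} on $[0..N{-}1]$ is $0,N{-}1,1,N{-}2,\ldots$, with each value listed once.
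\[
\begin{array}{r|l|l}
\text{row}&\text{phrases}&\text{order of }x\\ \hline
1& u^{2N}\cdot\ent{2N+x}{h+\bar x}_\sigma&\text{increasing}\\
2& u^{2N}\cdot u^N,\ \ \SEP&\\
3& u^{3N}\cdot\ent{2N+x}{h+\bar x}_\sigma&\text{increasing}\\
4& u^{3N}\cdot\ent{3N+x}{h+x}_\sigma&\text{zigzag}\\
5& \ent{5N+x}{h+\bar x}_\sigma\cdot u^{3N}&\text{increasing}\\
6& \ent{6N+x}{h+x}_\sigma\cdot u^{3N}&\text{zigzag}\\
7& u^{3N}\cdot u^N,\ \ \SEP&\\
8& u^{4N}\cdot\ent{3N+x}{h+x}_\sigma&\text{zigzag}\\
9& \ent{4N+x}{h+\bar x}_\sigma\cdot u^{4N}&\text{increasing}\\
10& \ent{7N+x}{h+x}_\sigma\cdot u^{4N}&\text{zigzag}\\
11& \SEP&
\end{array}
\]
We check the phrases in order. Let $u^F$ be the highest power of $u$ in the current dictionary. Thus $F=2N$ at first, row~2 raises $F$ to $3N$, and row~7 raises it to $4N$. Throughout, every head in the dictionary has exponent less than $8N$.

The phrases of rows 1, 3, 4 and 8 have heads with exponents $4N+x$, $5N+x$, $6N+x$ and $7N+x$, respectively. Each of these heads is new, so the first part is $u^F$. The unread text then starts with an entry described in (R3). That entry is still the longest with its head, because the table adds no head with exponent below $4N$. Hence it is the second part.

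In rows 2 and 7 the unread text starts with $u^{F+N}e$. The two parts are $u^F$ and $u^N$, and the delimiter follows.

In rows 5, 6, 9 and 10 the indicated first part was created in row 3, 4, 1 and 8, respectively. It is the only entry with its head, so it is the longest match. After it the text continues with $u^F$ and then the next phrase. If that phrase belongs to row 7 or 11, the parser sees a power of $u$ followed by $e$. Otherwise the next phrase has a head $u^i\sigma'$, where $i\ge5N$ if $F=3N$ and $i\ge4N$ if $F=4N$. The parser then sees $u^{F+i}\sigma'$ with $F+i\ge8N$. In both cases no match contains $c$ or $d$, so the second part is $u^F$.

The new dictionary satisfies (R1) and (R2) for $2N$. Put $h'=3(2N-1)=h+3N$. Rows 9, 5, 6 and 10 leave the longest entries
\[
\ent{4N+x}{h'+N+\bar x}_\sigma,\quad \ent{5N+x}{h'+\bar x}_\sigma,\quad \ent{6N+x}{h'+x}_\sigma,\quad \ent{7N+x}{h'+N+x}_\sigma .
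\]
These are the strings $\ent{6N+x'}{h'+v(x')}_\sigma$ for $x'\in[-2N..2N{-}1]$, which is (R3) for $2N$.

It remains to bound the length and the grammar. Fix a row that mentions $x$, and fix $\sigma$. For consecutive values $x,x'$, the text between the two letters $\sigma$ is a power of $u$. In an increasing row its exponent is a constant plus $\bar x+x'=N$. In a zigzag row it is a constant plus $x+x'$, and $x+x'$ alternates between $N-1$ and $N$. So this half of the row consists of $N$ letters $\sigma$, separated by powers of $u$ whose exponents have period at most two, with one further power at each end. All exponents are $O(N)$. The half-row therefore has length $O(N^2)$ and a grammar of size $O(1+\log N)$.

Summing over the doublings gives length $O(N^2)$ and grammar size $O(1+\log^2N)$ for $s_N$ apart from its delimiters. The delimiters have total length $O(N^3)$, and each is the square of the previous one.
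\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lzd}]
Put $M=N/4$ and $h=3(N-1)$, and define
\begin{align*}
B_y&=b\,\ent{3N+2y}{h+v(2y)}_c &&\text{for } y\in[-N/2..N/2{-}1],\\
A_t&=\ent{3N-1-t}{h+t}_d\,u^{2N}a &&\text{for } t\in[0..N{-}1],\\
P_\kappa(y,j)&=b\,u^{3N+2y}\,c\,u^{h+3N-1-\kappa}\,d\,u^{h+2N+\kappa+j}\,a &&\text{for } \kappa\in[0..k],\ j\ge0 .
\end{align*}
The bracketed strings in $B_y$ and $A_t$ are the entries of (R3) for $x=2y$ and $x=-1-t$. Directly from the definitions,
\begin{equation}\label{eq-P}
B_yA_{v(2y)+\kappa}=P_\kappa(y,v(2y))\ \ \text{if } v(2y)+\kappa<N,
\qquad P_\kappa(y,j)\,ba=P_\kappa(y,j+1).
\end{equation}

The \emph{mirrored order} on $[1..k]\times[\lambda..\lambda{+}M{-}1]$ is defined as follows. For $x=0,\ldots,M-1$ in the outer loop and $\kappa=1,\ldots,k$ in the inner loop, list $(\kappa,\lambda+x)$ if $\kappa$ is odd and $(\kappa,\lambda+M-1-x)$ if $\kappa$ is even. Every pair is listed exactly once. Our string is
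\[
s=s_N\ \,u^{2N}a\ \SEP\ \,X_1\,X_2\ \,ba\ \SEP\ \,X_3 ,
\]
with the following three parts.
\begin{itemize}
\item $X_1$ is the concatenation of the strings $B_yA_{v(2y)}=P_0(y,v(2y))$. Its first half takes $y=-N/2,\ldots,-1$. Its second half takes $y\in[0..N/2{-}1]$ in zigzag order.
\item $X_2$ is the concatenation of the strings $P_\kappa(y,v(2y))$. Its first half takes $y=-M,\ldots,-1$ in the outer loop and $\kappa=1,\ldots,k$ in the inner loop. Its second half takes $(\kappa,y)\in[1..k]\times[0..M{-}1]$ in mirrored order.
\item $X_3$ consists of \emph{rounds} $r=0,\ldots,N-1$. Put $q_r=\lfloor(r+1)/4\rfloor$ and $W_r=[-q_r..M{-}1{-}q_r]$, so that $W_r\subseteq[-M..M{-}1]$. Round $r$ is the concatenation of the strings $P_\kappa(y,2y+r+1)$ for $(\kappa,y)\in[1..k]\times W_r$ in mirrored order.
\end{itemize}
All the listed strings $P_\kappa(y,j)$ have length $\Theta(N)$. There are $O(kN)$ of them in $X_1X_2$ and $kMN=kN^2/4$ of them in $X_3$. The rest of $s$ has length $O(N^3)$. Hence $n=\Theta(kN^3)$, and the next two claims finish the proof.

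\begin{claim}
Each of the $kN^2/4$ strings listed in $X_3$ is an LZD phrase of $s$.
\end{claim}
\begin{proof}
After $s_N$ the dictionary is $N$-ready, and the next two phrases are $u^{2N}\cdot a$ and $\SEP$.

The phrases of $X_1$ are the strings $B_y$ and $A_{v(2y)}$. At the start of $B_y$, the entries beginning with $b$ are $b$ itself and some $B_{y'}$ with $y'\ne y$. So the first part is $b$, and by (R3) the second part is the rest of $B_y$. The map $y\mapsto v(2y)$ is a bijection from $[-N/2..N/2{-}1]$ onto $[0..N{-}1]$, so each $A_t$ occurs once. By (R3), its first part is $\ent{3N-1-t}{h+t}_d$. The unread text then begins with
\[
u^{2N}a\cdot bu^{3N+2y'}c=u^{5N+2y'+1}c
\]
for some $y'\ge-N/2$; this also holds at the end of $X_1$. The exponent exceeds $4N$, so no match contains $c$ or $d$, and the second part is $u^{2N}a$.

Each string $P_\kappa(y,v(2y))$ of $X_2$ is one phrase. Here $t=v(2y)+\kappa\le(N/2-1)+N/2<N$, so the string equals $B_yA_t$ by~\eqref{eq-P}. A match longer than $B_y$ would have to be an earlier phrase $P_{\kappa'}(y,v(2y))$ with $\kappa'\neq\kappa$, but that phrase has a different power of $u$ between $c$ and $d$. Thus the first part is $B_y$. The second part is $A_t$, which is the longest entry beginning with $u^{3N-1-t}d$.

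After $X_2$ the unread text starts with $bae$, and every entry beginning with $b$ is either $b$ or begins with $bab$. So the next phrases are $b\cdot a$ and $\SEP$.

For $X_3$ we prove by induction on $r$ that round $r$ is parsed as listed. First we check that, for each $(\kappa,y)\in[1..k]\times W_r$, the longest entry beginning with $bu^{3N+2y}cu^{h+3N-1-\kappa}d$ at the start of round $r$ is $P_\kappa(y,2y+r)$. If $r>0$ and $y\in W_{r-1}$, this is the entry created in round $r-1$. Otherwise no earlier round has used $y$, so the only such entry is $P_\kappa(y,v(2y))$ from $X_2$. There are then two cases:
\begin{itemize}
\item $r=0$ and $y\ge0$, so $v(2y)=2y=2y+r$;
\item $r=4q_r-1$ and $y=-q_r<0$, so $v(2y)=2q_r-1=2y+r$.
\end{itemize}
Each pair $(\kappa,y)$ occurs once in the round, so the first part read at $P_\kappa(y,2y+r+1)$ is $P_\kappa(y,2y+r)$. By~\eqref{eq-P}, the unread text is then either exactly $ba$ or begins with
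\[
ba\cdot bu^{3N+2y'}c=bu^{3N+2y'+1}c ,
\]
where the exponent is odd. Apart from $b$ and $ba$, every entry beginning with $b$ begins with $bu^ic$ for an even $i$. Hence the second part is $ba$, as required.
\end{proof}

\begin{claim}
The string $s$ has a grammar of size $O(k+\log^2N)$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem-ready} it is enough to generate $X_1$, $X_2$ and $X_3$ with size $O(k+\log N)$. If $P_\kappa(y,j)$ is followed by $P_{\kappa'}(y',j')$, then the text from the first letter $c$ up to, but excluding, the second is
\[
Q(\kappa,\gamma)=c\,u^{h+3N-1-\kappa}\,d\,u^{h+5N+1+\gamma},\qquad\text{where }\gamma=\kappa+j+2y' .
\]
So a concatenation of strings $P_\kappa(y,j)$ is a concatenation of blocks $Q(\kappa,\gamma)$, apart from a prefix and a suffix that have grammars of size $O(\log N)$. We compute the blocks.

In the first halves of $X_1$ and $X_2$ we have $j=-1-2y$, so $\gamma=\kappa-1+2(y'-y)$. In $X_1$ all these blocks equal $Q(0,1)$. In $X_2$ they have period $k$, with $\gamma=\kappa-1$ for $\kappa<k$ and $\gamma=k+1$ for $\kappa=k$.

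In the second halves we have $j=2y$, so $\gamma=\kappa+2(y+y')$. In $X_1$ the blocks alternate between $Q(0,N-2)$ and $Q(0,N)$. Since $k$ is even, consecutive pairs in a mirrored order satisfy
\begin{equation}\label{eq-mirror}
y+y'=2\lambda+M-1\ \text{ if }\kappa<k,\qquad y+y'=2\lambda+M\ \text{ if }\kappa=k .
\end{equation}
In $X_2$, where $\lambda=0$, the blocks therefore again have period $k$.

In round $r$ of $X_3$ we have $\lambda=-q_r$ and $\gamma=\kappa+r+1+2(y+y')$. Put $\rho=r+1-4q_r=(r+1)\bmod4$. Inside the round, \eqref{eq-mirror} gives $\gamma=\kappa+\rho+2M-2$ for $\kappa<k$ and $\gamma=k+\rho+2M$ for $\kappa=k$. The block joining round $r$ to round $r+1$ has $\kappa=k$, $y=-q_r$ and $y'=-q_{r+1}$, so its value is $\gamma=k+\rho-2(q_{r+1}-q_r)$. All these values depend on $r$ only through $r\bmod4$. Thus a round contributes $Y^{M-1}Y'$, where $Y$ and $Y'$ are products of $k$ blocks determined by $r\bmod4$; the last round lacks its final block. The blocks of $X_3$ therefore form a power of the product of four rounds, followed by the last four rounds.

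Altogether we need $O(k)$ blocks, $O(1)$ products of $O(k)$ symbols, and $O(1)$ powers of such products with exponents at most $N$. The exponents of $u$ in the blocks are $O(N)$ and lie in $O(1)$ intervals of length $O(k)$. For each interval, we generate the smallest power at cost $O(\log N)$ and every further one at cost $O(1)$. The total size is $O(k+\log N)$.
\end{proof}
This proves the theorem.
\end{proof}

\section{Approximating the Smallest Grammar with LZMW}\label{sec-lzmw}

For LZMW a simpler doubling suffices, because an entry that is read between two powers of $a$ is extended to the left and to the right at once.

\begin{theorem}\label{thm-mw-lower}
Let $N\ge4$ be a power of two and let $k\in[2..N/2]$. There is a string over $\{a,b,c\}$, starting with $a$, with
\[
n=\Theta(kN^2),\qquad g=O(k+\log^2N),\qquad \zMW\ge kN/2 .
\]
\end{theorem}

\begin{proof}
For $i\in[0..m{-}1]$ put $\theta_{m,i}=a^iba^{m-1-i}$. Then
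\begin{equation}\label{eq-theta}
\theta_{m,i}\,a^m=\theta_{2m,i},\qquad a^m\,\theta_{m,i}=\theta_{2m,m+i}.
\end{equation}
Define
\begin{gather*}
T_m=a^m(ba^{2m})^m\,ca^{2m-2},\qquad w=\prod_{\kappa=2}^{k}ba^{N-1+\kappa}\,ba^{N-1-\kappa},\\
X=(w\,ba^N)^{N/2-1}\,w\,ba^{N/2},\qquad s=T_1T_2T_4\cdots T_{N/2}\,X .
\end{gather*}
Each $T_m$ has length $O(m^2)$ and a grammar of size $O(\log N)$. The string $X$ has length $(2k-1)N^2/2$ and a grammar of size $O(k+\log N)$. This gives the bounds on $n$ and $g$.

We show by induction that $T_m$ is parsed as
\begin{equation}\label{eq-stage}
a^m,\ \theta_{m,0},\ a^m,\ \theta_{m,1},\ \ldots,\ a^m,\ \theta_{m,m-1},\ a^m,\ a^m,\ ca^{2m-2}.
\end{equation}
Suppose this holds for the earlier strings $T_{m'}$. By~\eqref{eq-theta}, the dictionary at the start of $T_m$ consists of the letters and the following strings, where $m'$ ranges over powers of two:
\begin{itemize}
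\item $a^{m'}$ and all $\theta_{m',i}$, for $m'\le m$;
\item $a^{m'}ca^{2m'-2}$ and $ca^{2m'-2}$, for $m'<m$.
\end{itemize}
For $m>1$, the first phrase of $T_m$ adds $ca^{m-2}\cdot a^m=ca^{2m-2}$. For $m=1$ this string is a letter.

At the phrase $a^m$ preceding $\theta_{m,i}$, the unread text starts with $a^{m+i}b$. Every current entry containing $b$ starts with $a^{i'}b$ for some $i'<m+i$, so the longest match is $a^m$. Next the text starts with $\theta_{m,i}$. This is the longest entry starting with $a^ib$, since $\theta_{2m,i}$ has not been created yet. After $\theta_{m,m-1}$ the text starts with $a^{2m}c$. No entry starts with $a^jc$ for $j\ge m$, so the next two phrases are both $a^m$. Finally, $ca^{2m-2}$ is the longest entry starting with $c$. This proves~\eqref{eq-stage}.

So the dictionary contains every $\theta_{N,i}$ when $X$ begins, and no longer entry containing $b$. Consider the sequence of indices obtained by writing, for $x=0,\ldots,N/2-1$ in turn,
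\[
x,\ x+2,\ x,\ x+3,\ \ldots,\ x,\ x+k,\ x .
\]
All indices lie in $[0..N{-}1]$. The two letters $b$ in $\theta_{N,i}\theta_{N,i'}$ are separated by $a^{N-1+i'-i}$, so $X$ is the concatenation of the strings $\theta_{N,i}$ along this sequence. The pairs of consecutive indices are $(x,x+\kappa)$ and $(x+\kappa,x)$ for $\kappa\in[2..k]$, and $(x,x+1)$. No pair occurs twice.

It follows by induction that these strings $\theta_{N,i}$ are the phrases of $X$. Indeed, apart from one entry starting with $c$, the entries added while reading $X$ are the strings $\theta_{N,i}\theta_{N,i'}$ for earlier pairs $(i,i')$. Such an entry could match only if its pair occurred again. Hence $X$ contributes $(2k-1)N/2\ge kN/2$ phrases.
\end{proof}

We now prove that this example is close to the worst one. In Section~\ref{sec-lzd}, LZD read the short match $ba$ many times in front of the same long text, because it never stores an entry that starts in the middle of a phrase. LZMW stores an entry starting at every match that it reads, except the last. The next lemma quantifies the consequence.

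\begin{lemma}\label{lem-window}
Let $p_1\cdots p_z$ be the LZMW parsing of $s$, and put $\ell_i=|p_i|$. For a real $m\ge1$, let $I_m=\{i\in[1..z{-}1]:\ell_i\le m\text{ and }\ell_{i+1}\le m\}$. Then
\[
\sum_{i\in I_m}\ell_{i+1}\le16\,gm^2 .
\]
\end{lemma}

\begin{proof}
Replacing $m$ by $\lfloor m\rfloor$, we may assume that $m$ is an integer. The \emph{window} of $i\in I_m$ is the prefix of length $2m$ of $p_i\cdots p_z$, or all of this suffix if it is shorter. The window starts with $p_ip_{i+1}$. By Lemma~\ref{lem-mk}, there are at most $2gm+2m\le4gm$ distinct windows. Group the indices in $I_m$ by window and by parity, obtaining at most $8gm$ groups.

If $i<j$ lie in one group, then $i\le j-2$, so $p_ip_{i+1}$ is in the dictionary used for $p_j$. It is a match there, since the windows agree. Therefore $\ell_j\ge\ell_i+\ell_{i+1}$. For a group $i_1<\dots<i_q$ we get
\[
\sum_{t=1}^{q}\ell_{i_t+1}\le\sum_{t=1}^{q-1}\bigl(\ell_{i_{t+1}}-\ell_{i_t}\bigr)+\ell_{i_q+1}\le\ell_{i_q}+\ell_{i_q+1}\le2m .
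\]
Summing over the groups proves the lemma.
\end{proof}

\begin{theorem}\label{thm-mw-upper}
Every string of length $n$ satisfies $\zMW=O\bigl(\sqrt{gn}\,\log\log(4n/g)\bigr)$. Consequently, the approximation ratio of LZMW is $O(\sqrt{n/\log n}\,\log\log n)$.
\end{theorem}

\begin{proof}
Put $L=\sqrt{n/g}\ge1$. Call a phrase \emph{long} if its length exceeds $L$, and \emph{short} otherwise. There are at most $n/L=gL$ long phrases. Give each short phrase $p_i$ the \emph{depth} $t_i=\lfloor\log(L/\ell_i)\rfloor$, so that
\[
0\le t_i\le\log L\qquad\text{and}\qquad L2^{-t_i-1}<\ell_i\le L2^{-t_i}.
\]
An index $i\in[1..z{-}1]$ is \emph{steep} if $p_i$ and $p_{i+1}$ are both short and $t_{i+1}>\frac32t_i$.

We count the indices that are not steep. At most $2gL$ of them involve a long phrase. For any other such index, let $t=\min(t_i,t_{i+1})$. Then $i\in I_m$ for $m=L2^{-t}\ge1$. Also $t_{i+1}\le\frac32t$: this is trivial if $t=t_{i+1}$, and if $t=t_i$ it holds because $i$ is not steep. Hence $\ell_{i+1}>L2^{-3t/2-1}$. By Lemma~\ref{lem-window}, the number of these indices with a given $t$ is at most
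\[
\frac{16\,gL^2\,2^{-2t}}{L\,2^{-3t/2-1}}=32\,gL\,2^{-t/2}.
\]
The sum over $t\ge0$ is less than $110\,gL$. So at most $112\,gL$ indices are not steep.

Cut the sequence of phrases between $p_i$ and $p_{i+1}$ whenever $i$ is not steep. This leaves at most $112\,gL+1$ pieces. In a piece with $q\ge2$ phrases, the second phrase has depth at least $1$, and so the last has depth at least $(3/2)^{q-2}$. Since depths are at most $\log L$, every piece has $O(\log\log(4L))$ phrases. As $gL=\sqrt{gn}$, the first assertion follows. The second follows on dividing by $g$ and using $g=\Omega(\log n)$.
\end{proof}

\section{Binary Strings}\label{sec-binary}

Badkobeh et al.~\cite[Section~3]{Badkobeh} showed how to simulate either scheme over two letters. We need only the following two instances of their reduction.

\begin{lemma}[\cite{Badkobeh}]\label{lem-binary}
Theorems~\ref{thm-lzd} and~\ref{thm-mw-lower} also hold with strings over $\{0,1\}$.
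\end{lemma}

\begin{proof}
We replace $s$ by $t\,\phi(s)$ for a fixed string $t$ and a fixed code $\phi$ with codewords of equal length. This multiplies the length by $\Theta(1)$ and the size of the smallest grammar by $O(1)$.

For LZD, let $t$ be the concatenation of $00$, $01$, $11$, $0000$, $0001$, $0011$, $0101$, $0111$. These eight strings are the first eight phrases. Let $\phi$ map the five letters to the last five of them. After $t$, the dictionary consists of the codewords and some shorter strings.

For LZMW, let $t=0011$, which is parsed into single letters, and let $\phi$ map $a,b,c$ to $00,01,11$. After $t$, the dictionary consists of the letters and the codewords. The next phrase $\phi(a)=00$ adds the entry $100$, which never matches at a codeword boundary.

In both cases some codeword matches at each codeword boundary, so the shorter entries are never chosen. By induction, the phrases after $t$ are the images under $\phi$ of the phrases of $s$.
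\end{proof}

It remains to choose the parameter $k$.

\begin{theorem}
For arbitrarily large $n$, there are binary strings of length $n$ on which the approximation ratio of LZD is $\Omega((n/\log^2n)^{2/3})$. Likewise, for arbitrarily large $n$, there are binary strings of length $n$ on which the approximation ratio of LZMW is $\Omega(\sqrt n/\log n)$.

More generally, let $N$ be a sufficiently large power of two and let $k$ be even, with $\log^2N\le k\le N/2$. Then there are binary strings with
\begin{enumerate}
\item $n=\Theta(kN^3)$, $g=\Theta(k)$ and $\zD=\Theta(g^{1/3}n^{2/3})$;
\item $n=\Theta(kN^2)$, $g=O(k)$ and $\zMW=\Omega(\sqrt{kn})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the strings of Lemma~\ref{lem-binary}. Since $k\ge\log^2N$, both have $g=O(k)$. The first has $\zD\ge kN^2/4=\Omega(k^{1/3}n^{2/3})$. Together with Lemma~\ref{lem-old}, this forces $g=\Omega(k)$ and proves item~1. The second has $\zMW\ge kN/2=\Omega(\sqrt{kn})$, which is item~2.

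Now take $k=2\log^2N$. In both cases $\log n=\Theta(\log N)$, so
\[
\frac{\zD}{g}=\Omega\bigl((n/k)^{2/3}\bigr)=\Omega\bigl((n/\log^2n)^{2/3}\bigr),\qquad
\frac{\zMW}{g}=\Omega\bigl(\sqrt{n/k}\bigr)=\Omega\bigl(\sqrt n/\log n\bigr).\qedhere
\]
\end{proof}

In item~1 the parameter $k$ ranges from $\Theta(\log^2n)$ to $\Theta(n^{1/4})$, and in item~2 from $\Theta(\log^2n)$ to $\Theta(n^{1/3})$. The LZMW example of~\cite{Badkobeh} corresponds to the upper end of the second range.

\section{Concluding Remarks}\label{sec-end}

The approximation ratios of LZD and LZMW have exponents $2/3$ and $1/2$. So the freedom to concatenate two phrases gives LZD almost no worst-case advantage over LZ78, whereas storing every pair of adjacent matches gives LZMW a polynomial one.

We have not determined the exact orders of growth. The remaining gaps are a factor $O(\log^{2/3}n)$ for LZD and a factor $O(\sqrt{\log n}\,\log\log n)$ for LZMW. The powers of $\log n$ have a single cause: the dictionary is prepared in $\log N$ doublings, each of which costs $O(\log N)$ in the grammar. A preparation of total cost $O(\log N)$ would give the exact ratio $\Theta((n/\log n)^{2/3})$ for LZD and the lower bound $\Omega(\sqrt{n/\log n})$ for LZMW. We also do not know whether the doubly logarithmic factor in Theorem~\ref{thm-mw-upper} is necessary.

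\end{document}
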